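# Multiproduct Price Competition under Random-Coefficients Logit Demand: Existence, Uniqueness, and Nonexistence of Nash Equilibria

Claude

*Autonomous unpublished manuscript*

## Abstract

We study price competition among multiproduct firms facing logit demand with normally distributed random coefficients on product characteristics and a common price coefficient. The firms' problems are nonconvex and their prices are unbounded. Empirical work with this model assumes that a pure Nash equilibrium exists, while the published guarantees require single-product firms, no random coefficients, or limits on market shares or prices.

We give conditions that involve taste heterogeneity alone. Let $\tau^2$ be the largest variance of the random-coefficient part of the utility difference between two alternatives. If $\tau^2\le 1/2$, an equilibrium exists, and every solution of the first-order conditions is one. If $\tau^2\le1/7$, the equilibrium is unique and the standard markup iteration converges to it locally. These constants hold for any number of products, firms and characteristics, and for all qualities, costs and ownership structures. Some bound on $\tau$ is necessary: a duopoly with three products and a *single* normal random coefficient has no pure equilibrium once the variance is large.

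## 1 Introduction

The random-coefficients logit model of Berry, Levinsohn and Pakes [1] is a standard tool for measuring markups and simulating mergers. Both tasks solve the first-order conditions of a pricing game among multiproduct firms. They rest on three premises: an equilibrium exists, the first-order conditions characterize it, and it is unique. This paper examines when these premises hold.

### 1.1 Motivation and related work

Caplin and Nalebuff [2] proved existence for single-product firms under log-concave tastes, which covers the demand system studied here. Their argument uses quasi-concavity of profit in prices. That property can fail for a multiproduct firm even under plain logit demand [3]. Existence with multiproduct firms was therefore assumed in [1], and subsequent work has followed two directions.

The first direction removes the random coefficients. Existence and uniqueness are known for multiproduct logit competition, and existence extends to related aggregative demand systems [4–6]. Logit and nested logit profits are also concave in market shares [7], a property that mixing over consumer types can destroy [8].

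The second direction keeps the heterogeneity and restricts concentration. Aksoy-Pierson, Allon and Federgruen [9] obtain existence when each firm captures less than half of every consumer segment at certain reference prices. They obtain uniqueness under a stronger share condition, and treat concentrated markets under sufficiently tight price bounds. Their main results concern single-product firms, with a discussion of the multiproduct case.

These results do not cover a dominant multiproduct firm that sets unrestricted prices for heterogeneous consumers. Perturbing the plain logit model is not enough, since the admissible perturbation would depend on the market. In practice, prices are computed by the iteration of Morrow and Skerlos [10, 11], which seeks a solution of the first-order conditions.

### 1.2 Main contributions

Our method adapts an idea that Scutari and Pang [12] developed for nonconvex cognitive radio games. They dualize only the nonconvex constraints, bound the multipliers in advance, and check the curvature of the Lagrangian on that bounded set of multipliers. They handle unbounded prices by a truncation that proves not to bind.

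We write each firm's problem in the market shares of *all* alternatives, so that its rivals' prices become nonconvex constraints. The multipliers of these constraints form a probability vector, as participation multipliers do in screening problems [13]. It then suffices to check the curvature at the vertices of a simplex. This yields the following results.

- **Existence and uniqueness.** We prove existence for $\tau^2\le1/2$ and uniqueness for $\tau^2\le1/7$, with no restriction on shares, prices or market size (Theorem 4).
- **Computation.** Under the uniqueness condition, the iteration of [10] converges locally, even with asynchronous updates (Theorem 5).
- **Nonexistence.** One normal coefficient and one two-product firm suffice for nonexistence (Theorem 6). Thus the theorem of [2] does not extend even to the one-coefficient multiproduct logit model.

Sec. 2 describes the model and Sec. 3 formulates the game. Sec. 4 treats existence and uniqueness, Sec. 5 the algorithm, and Sec. 6 the counterexample. Sec. 7 concludes. Proofs are in Appendices A–D.

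## 2 System Model

### 2.1 Consumers' choices

The alternatives are $\mathcal J=\{0,1,\dots,n\}$, where $0$ is the outside good. A consumer of type $z\sim N(0,I_d)$ obtains utility
$$a_j-\alpha r_j+x_j^Tz+G_j$$
from alternative $j$. Here $r_j$ is the price, $\alpha>0$, and $x_j\in\mathbb R^d$. The $G_j$ are standard Gumbel variables, independent of each other and of $z$. We set $a_0=r_0=0$ and $x_0=0$. Any normal vector of coefficients reduces to this form by absorbing its mean into $a_j$ and its covariance into $x_j$.

Product $j$ has constant marginal cost $c_j$. Define its margin $m_j=\alpha(r_j-c_j)$, and put $b_j=a_j-\alpha c_j$ and $w_j=b_j-m_j$, with $w_0=0$. The choice probabilities and market shares are
$$p_j(z)=\frac{e^{w_j+x_j^Tz}}{\sum_{l\in\mathcal J}e^{w_l+x_l^Tz}},\qquad s_j(w)=\mathbb E\,p_j(z).$$
We use these formulas for every $w\in\mathbb R^{\mathcal J}$. They are unchanged when a constant is added to all the $w_j$.

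### 2.2 Taste heterogeneity

Heterogeneity is measured by
$$\tau=\max_{j,l\in\mathcal J}\|x_j-x_l\|,\qquad\rho=e^{\tau^2},$$
where $\|\cdot\|$ is the Euclidean norm. Plain logit demand corresponds to $\tau=0$.

Let $\nu_j$ be the distribution of types among the buyers of $j$. It has density $p_j/s_j$ with respect to $N(0,I_d)$. Its expectation, standard deviation and covariance are written $\mathbb E_j$, $\mathrm{sd}_j$ and $\mathrm{Cov}_j$.

## 3 Game-Theoretical Formulation

### 3.1 The pricing game

The products $1,\dots,n$ are partitioned among the firms, and we identify a firm with its set $F$ of products. Its profit from type $z$ is $\psi_F(z)=\sum_{j\in F}m_jp_j(z)$.

> **Firm $F$'s problem.** Given the other firms' margins, choose $m_F\in\mathbb R^F$ to maximize $\Pi_F(m)=\mathbb E\,\psi_F$.

Differentiation gives, for $j\in F$,
$$\frac{\partial\Pi_F}{\partial m_j}=s_j\,\big(T_j(m)-m_j\big),\qquad T_j(m)=1+\mathbb E_j\psi_F .\tag{1}$$
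The first-order conditions of the game are therefore $m=T(m)$.

### 3.2 Formulation in market shares

Let $\Delta$ be the open probability simplex on $\mathcal J$, and let $e_k$ be its vertices. For each $k$, the map $w\mapsto s(w)$ is a diffeomorphism from $\{w:w_k=0\}$ onto $\Delta$ (see [14] and Appendix A). Let $\omega$ be an inverse of $s$. It is unique up to adding a constant to all coordinates.

Fix a firm $F$. Put $\beta_j=b_j$ for $j\in F$, and let $\beta_k$ be the given value of $w_k$ for $k\notin F$. The firm's problem becomes
$$\max_{y\in\Delta,\ t\in\mathbb R}\ y^T\big(\beta-\omega(y)-t\mathbf 1\big)\quad\text{subject to}\quad\omega_k(y)+t=\beta_k\quad(k\notin F).$$
Attach multipliers $\lambda_k$ to these constraints, and set $\lambda_j=0$ for $j\in F$. When $\sum_k\lambda_k=1$, the variable $t$ drops out and the Lagrangian is
$$\mathcal L(y,\lambda)=(y-\lambda)^T\big(\beta-\omega(y)\big)=(y-\lambda)^T\beta+\sum_k\lambda_kR_k(y),\tag{2}$$
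where $R_k(y)=-(y-e_k)^T\omega(y)$. The functions $R_k$ do not depend on qualities, costs or ownership.

### 3.3 Summary of notation

| Symbol | Meaning |
|---|---|
| $m_j$, $w_j$ | margin and mean utility of $j$ |
| $\psi_F$, $\Pi_F$ | profit of $F$ from one type, and in total |
| $P_F=\sum_{j\in F}p_j$, $S_F=\mathbb EP_F$ | share of $F$ for one type, and in total |
| $\langle h\rangle=\sum_{j\in\mathcal J}p_j(z)h_j$ | choice-weighted average of $h$, a function of $z$ |
| $C_1=\frac12\tau\rho\sqrt{\rho-1}$, $C_2=\rho^2(\rho-1)$ | constants increasing in $\tau$ |

## 4 Solution Analysis: Nash Equilibria

### 4.1 Existence and uniqueness of the NE

> **Definition.** A vector $m\in\mathbb R^n$ is a *Nash equilibrium* (NE) if, for every firm $F$, $m_F$ maximizes $\Pi_F$ given the other margins.

The analysis has three steps. We confine the margins to a box, confine the multipliers to a simplex, and prove that the Lagrangian is concave for every multiplier in that simplex.

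#### Step 1: A truncation that does not bind

**Lemma 1.** *Let $\bar M=1+\rho^{3/2}\sum_{l=1}^ne^{b_l}$. For every $\tau$, the map $T$ sends $\mathbb R^n_+$ into $[1,\bar M]^n$. It has a fixed point, and all its fixed points, including all NE, lie in $[1,\bar M]^n$.*

*Proof.* See Appendix A. ∎

#### Step 2: Bounds on the multipliers

**Proposition 2.** *Fix the rivals' margins, and let $m_F$ be a stationary point of $\Pi_F$. Set*
$$\lambda_k=s_k+\mathbb E[p_k\psi_F]\quad(k\notin F),\qquad\lambda_j=0\quad(j\in F).$$
*Then $\lambda$ is a probability vector, and $s(w)$ is a stationary point of $\mathcal L(\cdot,\lambda)$ on $\Delta$. Moreover, $\mathcal L(s(w'),\lambda)=\Pi_F(m')$ for every unilateral deviation $m'$ of $F$, where $w'$ is the corresponding vector of mean utilities.*

*Proof.* See Appendix A. ∎

#### Step 3: Concavity of the Lagrangian

**Proposition 3.** *If $\tau^2\le1/2$, every $R_k$ is strictly concave on $\Delta$.*

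*Proof.* See Appendix B. ∎

**Theorem 4.** *Let the number of products, the dimension $d$, the vector $b$ and the ownership structure be arbitrary.*

*(a) If $\tau^2\le1/2$, every stationary point of a firm's profit is that firm's unique best response. The NE are exactly the fixed points of $T$, and an NE exists.*

*(b) If $\tau^2\le1/7$, the NE is unique.*

*Proof.* For (a), take a stationary point and the multiplier $\lambda$ of Proposition 2. By (2) and Proposition 3, $\mathcal L(\cdot,\lambda)$ is strictly concave, so $s(w)$ is its unique maximizer. Every other choice of $m_F$ gives a different share vector, and hence a smaller profit. Lemma 1 supplies a fixed point. Part (b) is proved in Appendix C. ∎

### 4.2 Discussion on the existence/uniqueness conditions

A firm with a share close to one has large margins, so one might expect it to be very sensitive to heterogeneity. The proof shows why it is not. Its own first-order conditions force the *variation* of $\psi_F$ across types to be bounded in terms of $\tau$ alone, however large $\psi_F$ is (Lemma 8).

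The conditions can be read from a demand estimate before any prices are computed. Since they do not involve ownership or costs, they hold both before and after any merger. For scale, $G_j-G_l$ has variance $\pi^2/3\approx3.29$. Theorem 4 thus concerns moderate heterogeneity, and estimated models can exceed its bounds.

## 5 Distributed Algorithm

With a common price coefficient, the iteration of [10] takes the following form.

> **Algorithm 1: Markup iteration**
>
> (S.0) Choose $m^{(0)}$ and set $i=0$.
>
> (S.1) Stop if $m^{(i)}$ meets the chosen tolerance.
>
> (S.2) Each firm $F$ sets $m^{(i+1)}_j=T_j(m^{(i)})$ for all $j\in F$.
>
> (S.3) Increase $i$ by one and return to (S.1).

**Theorem 5.** *Let $\tau^2\le1/7$ and let $m^\star$ be the NE. Then $T$ is a contraction in a weighted maximum norm on a ball around $m^\star$. Started in that ball, Algorithm 1 converges geometrically to $m^\star$. Its totally asynchronous version, in the sense of [15], also converges to $m^\star$.*

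*Proof.* See Appendix C. ∎

## 6 A Market without Equilibria

Take $d=1$ and three products $L,C,R$. One firm owns $L$ and the other owns $C$ and $R$. For $\sigma>0$, let
$$(x_L,x_C,x_R)=(-\sigma,0,\sigma),\qquad(b_L,b_C,b_R)=\sigma\sqrt{\tfrac\pi2}\,\Big(\tfrac54,\ \tfrac12,\ \tfrac32\Big).\tag{3}$$

**Theorem 6.** *For all sufficiently large $\sigma$, the market (3) has no NE. For each such $\sigma$, the same is true on an open neighborhood of its parameters $(b,x)$.*

*Proof.* See Appendix D. ∎

The intuition is as follows. Product $C$ and the outside good share a band of types between the buyers of $L$ and those of $R$. Cutting the price of $C$ pays only if this band is wide, and widening the band pays only if $C$ captures most of it. The two-product firm therefore jumps between a narrow band and a wide one. A wide band makes the demand for $L$ more elastic. The owner of $L$ then cuts its price, which makes the narrow band preferable. A narrow band sets off the opposite reaction.

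## 7 Conclusions

Let $\tau_\ast$ be the supremum of the numbers $\bar\tau$ such that every market with $\tau\le\bar\tau$ has an NE. We have proved that
$$1/\sqrt2\le\tau_\ast<\infty,$$
and that the upper bound already holds with one random coefficient. Below a second absolute threshold, the equilibrium is unique and is locally attracting for the standard algorithm. We have not determined the best constants, and Theorem 6 gives no explicit value of $\sigma$. Global convergence of Algorithm 1 and random price coefficients are not treated.

## Appendix A: Proofs of Lemma 1 and Proposition 2

### A.1 Intermediate results

**Inversion of shares.** We have $s=\nabla W$, where $W(w)=\mathbb E\log\sum_je^{w_j+x_j^Tz}\ge\max_jw_j$. The Hessian
$$K=\mathbb E[\operatorname{diag}(p)-pp^T]$$
is positive semidefinite, with kernel spanned by $\mathbf 1$. For $y\in\Delta$, the function $y^Tw-W(w)$ is therefore strictly concave on $\{w_k=0\}$, and it tends to $-\infty$ at infinity there. This and the inverse function theorem give the diffeomorphism of Sec. 3.2.

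**Regular functions.** Call a smooth function $u>0$ of $z$ *regular* if $\|\nabla\log u\|\le\tau$. We have $\nabla\log p_j=x_j-\langle x\rangle$. Hence every nonzero nonnegative combination of the $p_j$ is regular, and so is every ratio $p_l/p_j$.

We use the following standard result [16, Prop. 4.8.1 and Cor. 5.7.2]. If a probability measure $\nu$ has a smooth density $e^{-V}$ with $\nabla^2V\succeq I$, then for smooth $f$,
$$\operatorname{Var}_\nu f\le\mathbb E_\nu\|\nabla f\|^2,\qquad\operatorname{Ent}_\nu(f^2)\le2\,\mathbb E_\nu\|\nabla f\|^2.\tag{4}$$
Here $\operatorname{Ent}_\nu(u)=\mathbb E_\nu[u\log u]-\mathbb E_\nu u\,\log\mathbb E_\nu u$. Since $\log p_j$ is concave in $z$, (4) applies to every $\nu_j$ as well as to $N(0,I_d)$.

**Lemma 7.** *Let $\nu$ be $N(0,I_d)$ or one of the $\nu_j$. For regular $u,v$ and any $h\in\mathbb R^{\mathcal J}$,*
$$\mathbb E_\nu[uv]\le\rho\,\mathbb E_\nu u\,\mathbb E_\nu v,\qquad\mathrm{sd}_\nu(u)\le\sqrt{\rho-1}\,\mathbb E_\nu u,\qquad\operatorname{Var}_\nu\langle h\rangle\le\frac{\tau^2}4\,\mathbb E_\nu\langle h^2\rangle .$$

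*Proof.* We follow Herbst's argument. Applying (4) to $u^{t/2}$ gives
$$\frac{d}{dt}\Big(\frac1t\log\mathbb E_\nu u^t\Big)=\frac{\operatorname{Ent}_\nu(u^t)}{t^2\,\mathbb E_\nu u^t}\le\frac{\tau^2}2 .$$
Integration over $[1,2]$ yields $\mathbb E_\nu u^2\le\rho(\mathbb E_\nu u)^2$. This gives the second inequality and, by Cauchy–Schwarz, the first.

For a unit vector $a$, the derivative $a^T\nabla\langle h\rangle$ is the covariance of $h_j$ and $a^Tx_j$ under the weights $p_j(z)$. The numbers $a^Tx_j$ lie in an interval of length $\tau$, so their variance is at most $\tau^2/4$. Thus $\|\nabla\langle h\rangle\|^2\le\frac{\tau^2}4\langle h^2\rangle$, and (4) gives the third inequality. ∎

**Lemma 8.** *Let $w\in\mathbb R^{\mathcal J}$, and let $F$ be a nonempty proper subset of $\mathcal J$. Let $\mu\in\mathbb R^{\mathcal J}$ vanish outside $F$, and put $\psi=\langle\mu\rangle$. Suppose that $\mu_j=1+\mathbb E_j\psi$ for all $j\in F$. Then $\mu_j\ge1$ on $F$, and for every $j\in\mathcal J$,*
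$$\mathrm{sd}_j(\psi)\le\rho\sqrt{\rho-1},\qquad\mathbb E_j[\psi(1-P_F)]\le\rho^3S_F .$$

*Proof.* For $j\in F$ we have $\mu_j\ge1+\min_l\mu_l$. The minimum is therefore attained outside $F$ and equals $0$, so $\mu_j\ge1$ on $F$.

Let $i\in F$ attain $\bar\mu=\max_l\mu_l$, and set
$$g=\bar\mu-\psi=\sum_l(\bar\mu-\mu_l)p_l .$$
This function is regular, and the hypothesis at $i$ says that $\mathbb E_ig=1$. By Lemma 7,
$$\mathbb E_jg=\frac{\mathbb E_i[g\,p_j/p_i]}{\mathbb E_i[p_j/p_i]}\le\rho .$$
Hence $\mathrm{sd}_j(\psi)=\mathrm{sd}_j(g)\le\rho\sqrt{\rho-1}$.

Next, $\psi\le\bar\mu P_F$, so $g\ge\bar\mu(1-P_F)$ and $\psi(1-P_F)\le P_Fg$. Also $\mathbb E_jP_F=\mathbb E[p_jP_F]/s_j\le\rho S_F$. Therefore
$$\mathbb E_j[P_Fg]\le\rho\,\mathbb E_jP_F\,\mathbb E_jg\le\rho^3S_F .\qquad∎$$

### A.2 Proof of Lemma 1

For $m\ge0$, the function $\psi_F$ is regular or zero. Lemma 7 gives
$$0\le\mathbb E_j\psi_F=\mathbb E[p_j\psi_F]/s_j\le\rho\,\Pi_F .$$
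Moreover, $s_l\le\mathbb E[p_l/p_0]\le\rho^{1/2}e^{b_l-m_l}$ and $m_le^{-m_l}\le1$. Thus $T(m)\in[1,\bar M]^n$.

Brouwer's theorem gives a fixed point in this box. Every fixed point is nonnegative by Lemma 8, so it lies in the box. Every NE is a fixed point by (1). ∎

### A.3 Proof of Proposition 2

Put $\mu=\beta-w$. This vector equals $m_F$ on $F$ and vanishes elsewhere. For $j\in F$, stationarity gives $(K\mu)_j=\mathbb E[p_j(\mu_j-\psi_F)]=s_j$. For $k\notin F$, $(K\mu)_k=-\mathbb E[p_k\psi_F]$. Hence
$$K\mu=s-\lambda .$$
Since $\mathbf 1^TK=0$, the entries of $\lambda$ sum to one. They are nonnegative because $\psi_F\ge0$ by Lemma 8.

For any $w'\in\mathbb R^{\mathcal J}$ we have $\mathcal L(s(w'),\lambda)=(s(w')-\lambda)^T(\beta-w')$. Its gradient in $w'$ at $w$ is $K\mu-(s-\lambda)=0$, which proves stationarity.

If $w'$ comes from a deviation of $F$, then $\beta-w'$ vanishes outside $F$, and $\lambda$ vanishes on $F$. The expression then equals $\Pi_F(m')$. ∎

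## Appendix B: Proof of Proposition 3

Fix $k\in\mathcal J$ and $y\in\Delta$. Choose $\beta$ with $\beta_k=0$ so that $y$ is a stationary point on $\Delta$ of $y'\mapsto\beta^Ty'+R_k(y')$. In the coordinates $\{w:w_k=0\}$, this function is
$$\sum_{j\ne k}(\beta_j-w_j)s_j(w).$$
This is the profit of a fictitious firm owning $\mathcal J\setminus\{k\}$, with margins $\mu=\beta-w$. By stationarity, $\mu$ satisfies the hypothesis of Lemma 8. At a stationary point, Hessians in different coordinates are congruent. It therefore suffices to show that this profit has a negative definite Hessian in $\mu$.

Replace $\mu$ by $\mu+th$ and $w$ by $w-th$, where $h_k=0$ and $h\neq0$. Write $\psi=\langle\mu\rangle$, and let dots denote derivatives at $t=0$. Since $\dot p_j=-p_j(h_j-\langle h\rangle)$,
$$\dot\psi=\langle h(1-\mu+\psi)\rangle=\sum_{j\ne k}h_jp_j(\psi-\mathbb E_j\psi),$$
$$\begin{aligned}\ddot\psi&=-2\big(\langle h^2\rangle-\langle h\rangle^2\big)+\big\langle(\mu-\psi)(h-\langle h\rangle)^2\big\rangle\\&=-\langle h^2\rangle-\langle h^2(1-\mu+\psi)\rangle+2\langle h\rangle\dot\psi .\end{aligned}$$
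The middle term of the last line has zero expectation by stationarity. With $\|h\|_s^2=\sum_js_jh_j^2$, we obtain
$$\mathbb E\ddot\psi=-\|h\|_s^2+2\sum_{j\ne k}s_jh_j\,\mathrm{Cov}_j(\langle h\rangle,\psi).\tag{5}$$

Because $\sum_js_j\mathbb E_j=\mathbb E$, Lemma 7 gives
$$\sum_js_j\,\mathrm{sd}_j(\langle h\rangle)^2\le\frac{\tau^2}4\,\mathbb E\langle h^2\rangle=\frac{\tau^2}4\|h\|_s^2 .$$
By Lemma 8 and Cauchy–Schwarz, the sum in (5) has absolute value at most $C_1\|h\|_s^2$. Thus
$$\mathbb E\ddot\psi\le-(1-2C_1)\|h\|_s^2 .$$
For $\tau^2\le1/2$ we have $(2C_1)^2\le\frac e2(\sqrt e-1)<0.89$, so the right side is negative. ∎

## Appendix C: Proofs of Theorem 4(b) and Theorem 5

### C.1 A bound on the Jacobian

Let $m$ be a fixed point of $T$, and let $T'$ be the Jacobian there. Perturb the margins in a direction $h\in\mathbb R^n$, with $h_0=0$. For a firm $F$, write $\psi=\psi_F$. Using $1-m_l=-\mathbb E_l\psi$ for $l\in F$, we find
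$$\dot\psi=\sum_{l\in F}h_lp_l(\psi-\mathbb E_l\psi)+\psi\sum_{l\notin F}h_lp_l .$$
The logarithm of the density of $\nu_j$ changes at the rate $\langle h\rangle$ plus a constant. Hence, for $j\in F$,
$$(T'h)_j=\mathrm{Cov}_j(\langle h\rangle,\psi)+\sum_{l\in F}h_ls_l\,\mathrm{Cov}_l(p_j/s_j,\psi)+\mathbb E_j\Big[\psi\sum_{l\notin F}h_lp_l\Big].$$
Lemma 7 gives $\mathbb E_l[p_j/s_j]\le\rho$, and so $\mathrm{sd}_l(p_j/s_j)\le\rho\sqrt{\rho-1}$. Applying Lemmas 7 and 8 to the three terms yields
$$|(T'h)_j|\le C_1\|h\|_\infty+C_2S_F\max_{l\in F}|h_l|+\rho^3S_F\max_{l\notin F}|h_l| .\tag{6}$$

**Lemma 9.** *If $\tau^2\le1/7$, the matrix $|T'|$ of entrywise absolute values has spectral radius less than one at every fixed point.*

*Proof.* Here $C_1<0.09$, $C_2<0.21$ and $\rho^3<1.54$. Suppose the spectral radius is at least one. By Perron–Frobenius, there is $u\ge0$ with $\|u\|_\infty=1$ and $u\le|T'|u$. Choosing $h_l=\operatorname{sign}(T'_{jl})u_l$ shows that $u_j$ is bounded by the right side of (6) with $u$ in place of $h$.

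Take a firm on which $u$ attains the value $1$, and let $S_1$ be its share. Let $\gamma$ be the largest coordinate of $u$ outside that firm, and let $S_2$ be the share of a different firm on which $\gamma$ is attained. In a monopoly, put $\gamma=S_2=0$. Then
$$1-C_1-C_2S_1\le\rho^3S_1\gamma,\qquad(1-C_2S_2)\gamma\le C_1+\rho^3S_2 .$$
Since $S_1+S_2\le1$,
$$\begin{aligned}1-C_1-C_2&\le(1-C_1-C_2S_1)(1-C_2S_2)\\&\le\rho^3S_1\big(C_1+\rho^3-\rho^3S_1\big)\le\tfrac14(C_1+\rho^3)^2 .\end{aligned}$$
The first expression exceeds $0.70$ and the last is below $0.67$, a contradiction. ∎

### C.2 Uniqueness and convergence

We use the index argument familiar from the plain logit case [5]. By Lemma 1, $T$ maps $[0,\bar M+1]^n$ into its interior. Hence $m\mapsto m-T(m)$ has Brouwer degree one on this box. By Lemma 9, $\det(I-T')>0$ at every zero, so there is exactly one zero. Together with Theorem 4(a), this proves Theorem 4(b).

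Lemma 9 also provides a weighted maximum norm in which $\|T'(m^\star)\|<1$. By continuity of $T'$, the map $T$ is a contraction on a ball around $m^\star$ in this norm. This ball is a product of intervals and is mapped into itself. Totally asynchronous iterations of a weighted maximum-norm contraction on such a set converge to its fixed point [15, Secs. 6.2–6.3]. This proves Theorem 5. ∎

## Appendix D: Proof of Theorem 6

### D.1 Rescaling and first-order conditions

Put $\varepsilon=\sqrt{2/\pi}/\sigma$ and $\theta=\sqrt{2/\pi}\,z$. Multiply all margins and utilities by $\varepsilon$, keeping the symbols $m_j$ and $w_j$. Then
$$w_L=\tfrac54-m_L,\qquad w_C=\tfrac12-m_C,\qquad w_R=\tfrac32-m_R .$$
The probabilities $p_0,p_L,p_C,p_R$ are proportional to $1$, $e^{(w_L-\theta)/\varepsilon}$, $e^{w_C/\varepsilon}$ and $e^{(w_R+\theta)/\varepsilon}$.

The variable $\theta$ has density $\phi(\theta)=\frac12e^{-\pi\theta^2/4}$. Let $\Phi$ be its distribution function, and put $H=\Phi/\phi$. Then $H$ is strictly increasing, $H(0)=1$, and $(1-\Phi(\theta))/\phi(\theta)=H(-\theta)$.

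Combine the two middle alternatives into $p_M=p_0+p_C$, with share $s_M=\mathbb Ep_M$. Define
$$q=\frac1{1+e^{w_C/\varepsilon}},\qquad v=\varepsilon\log(1+e^{w_C/\varepsilon}),\qquad t=\frac{w_L-w_R}2,$$
$$\kappa=\tfrac12\exp\Big(\frac{2v-w_L-w_R}{2\varepsilon}\Big).$$
Thus $p_C=(1-q)p_M$. With $\xi=(\theta-t)/\varepsilon$,
$$p_L=\frac{e^{-\xi}}{2(\kappa+\cosh\xi)},\qquad p_M=\frac{\kappa}{\kappa+\cosh\xi},\qquad p_R=\frac{e^{\xi}}{2(\kappa+\cosh\xi)}.\tag{7}$$
Let $I_{jl}=\mathbb E[p_jp_l]/\varepsilon$. The first-order conditions for $L$, $R$ and $C$ are
$$s_L=m_L(I_{LM}+I_{LR}),\tag{8}$$
$$s_R=m_R(I_{RM}+I_{LR})-(1-q)m_CI_{RM},\tag{9}$$
$$s_M=m_C(qI_{MM}+I_{LM}+I_{RM})-m_RI_{RM},\tag{10}$$
where the last has been divided by $1-q$.

Suppose that NE exist along a sequence $\varepsilon\to0$. Their margins are nonnegative by Lemma 1.

### D.2 The margins are bounded

For $\varepsilon\le1$, we have $p_j\le\min\{1,e^{(w_j+|\theta|)/\varepsilon}\}\le e^{w_j+|\theta|}$. Hence $m_js_j\to0$ as $m_j\to\infty$, uniformly in $\varepsilon$ and in the other margins.

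Let $\delta=\Phi(-2)/4$. With margin $1$, product $L$ has the highest mean utility at every $\theta\le-2$, so its share is at least $\delta$. Its equilibrium profit is therefore at least $\delta$, and $m_L$ is bounded.

Suppose $m_R\to\infty$ along a subsequence, and consider lowering $m_R$ to $3$. Product $R$ then has the highest mean utility at every $\theta\ge2$, so its new share satisfies $s_R'\ge\delta$. The share of $C$ falls by at most $s_R'$.

- If $m_C\le2$, the gain is at least $s_R'-m_Rs_R\ge\delta-o(1)$.
- If $m_C>2$, then $m_Cs_C\le m_Ce^{(1/2-m_C)/\varepsilon}=o(1)$, and the gain is at least $3\delta-o(1)$.

Both cases contradict optimality, so $m_R$ is bounded.

Finally, (1) becomes $m_C=\varepsilon+\mathbb E_C[m_Cp_C+m_Rp_R]$. If $m_C\ge1/2$, then $p_C\le p_0$ and so $p_C\le1/2$. This gives $m_C\le2\varepsilon+2m_R$. Thus $m_C$ is bounded too.

### D.3 The limiting conditions

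Pass to a subsequence along which the margins, $q\in[0,1]$ and $\kappa\in[0,\infty]$ converge. From now on these symbols, and $w_j,t,v$, denote the limits. We have $v=\max\{w_C,0\}\le1/2$, and
$$q>0\ \Rightarrow\ v=0,\qquad q<1\ \Rightarrow\ m_C=\tfrac12-v .\tag{11}$$
Put $\theta_L=\min\{w_L-v,t\}$ and $\theta_R=\max\{v-w_R,t\}$. By dominated convergence,
$$s_L\to\Phi(\theta_L),\qquad s_M\to\Phi(\theta_R)-\Phi(\theta_L),\qquad s_R\to1-\Phi(\theta_R).$$

*If $\kappa<\infty$,* then $2v\le w_L+w_R$, with equality when $\kappa>0$. Hence $\theta_L=\theta_R=t$. Using (7), define integrals over $\xi\in\mathbb R$:
$$A=\int p_Lp_M=\int p_Rp_M,\qquad D=\int p_Lp_R,\qquad N=\int p_M^2 .$$
Since $dp_R/d\xi=p_R(p_M+2p_L)$, we have $A+2D=1$. Along the sequence, the integrands are bounded by a constant multiple of $e^{-|\xi|}$. Consequently,
$$I_{LM},\,I_{RM}\to\phi(t)A,\qquad I_{LR}\to\phi(t)D,\qquad I_{MM}\to\phi(t)N .$$

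*If $\kappa=\infty$,* then $2v\ge w_L+w_R$, so $\theta_L=w_L-v\le\theta_R=v-w_R$. Formula (7) gives $I_{LR}\to0$. Along the sequence, substitute $\theta=v-w_R+\varepsilon\xi'$. Then
$$p_Rp_M=\frac{e^{\xi'}}{\big(1+e^{\xi'}+e^{-\xi'}/(4\kappa^2)\big)^2},$$
which is dominated by the logistic density and converges to it. Thus $I_{RM}\to\phi(\theta_R)$, and symmetrically $I_{LM}\to\phi(\theta_L)$. In this case we set $A=1$ and $D=0$.

In both cases, (8) and (9) become
$$H(\theta_L)=m_L(A+D),\qquad H(-\theta_R)=m_R(A+D)-(1-q)m_CA .\tag{12}$$

### D.4 Every limit leads to a contradiction

**Case 1: $\kappa=0$.** Here $A=0$ and $D=1/2$. Adding the equations in (12) gives $m_L+m_R=2/\phi(t)\ge4$. But $m_L+m_R=\frac{11}4-(w_L+w_R)\le\frac{11}4$.

**Case 2: $\kappa=\infty$.** We have $m_R=\frac32-v+\theta_R$, and (11) gives $(1-q)m_C\le\frac12-v$. By (12), $H(-\theta_R)\ge1+\theta_R$. Hence $\theta_L\le\theta_R\le0$.

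If $v=0$, then (12) gives $H(\theta_L)=\frac54-\theta_L>1$, which contradicts $\theta_L\le0$.

If $v>0$, then $q$ is exponentially small in $1/\varepsilon$ along the sequence, so $qI_{MM}\to0$. Adding the limits of (9) and (10) gives $1-\Phi(\theta_L)=m_C\phi(\theta_L)$. Thus $H(-\theta_L)=m_C\le\frac12$, which again contradicts $\theta_L\le0$.

**Case 3: $0<\kappa<\infty$.** Now $A,D,N>0$, and
$$m_L=\tfrac54-v-t,\qquad m_R=\tfrac32-v+t .$$
The limit of (10) is
$$m_C(qN+2A)=m_RA .\tag{13}$$

If $q=0$, then $m_R=2m_C=1-2v$, so $t=-\frac12-v<0$. But (12) gives $H(-t)=m_C(A+2D)=m_C\le\frac12$, a contradiction. Therefore $q>0$ and $v=0$. We claim that $t<0$.

If $q=1$, then (12) gives
$$\frac{H(t)}{H(-t)}=\frac{5/4-t}{3/2+t}.$$
For $t\ge0$ the left side is at least one and the right side is less than one. So $t<0$.

If $0<q<1$, then $m_C=\frac12$, and (13) gives $q=2A(m_R-1)/N$. In particular, $m_R>1$. Substituting in (12) and using $A+2D=1$, we obtain
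$$H(-t)=1+t+(m_R-1)\Big(\frac{A^2}N-D\Big).$$
Let $J=\int(\kappa+\cosh\xi)^{-2}d\xi$. Then $N=\kappa^2J$ and $D=J/4$, while
$$A=\frac\kappa2\int\frac{\cosh\xi}{(\kappa+\cosh\xi)^2}\,d\xi>\frac{\kappa J}2=\sqrt{ND}.$$
Hence $H(-t)>1+t$, which forces $t<0$. The claim is proved.

It remains to exhibit a profitable deviation. Define
$$\Psi(\theta)=\tfrac12\big(\Phi(\theta)-\Phi(t)\big)+\big(\tfrac32+\theta\big)\big(1-\Phi(\theta)\big).$$
Since $s_M\to0$, the two-product firm's equilibrium profit tends to $\Psi(t)$. For $\theta<0$,
$$\Psi'(\theta)=\phi(\theta)\big(H(-\theta)-1-\theta\big)>0,$$
so $\Psi(0)>\Psi(t)$.

Let the firm deviate to the margins $\frac12-\eta$ on $C$ and $\frac32-\eta$ on $R$, for a fixed small $\eta>0$. In the limit $w_L=t$, so the firm sells $C$ to the types in $(t-\eta,0)$ and $R$ to the types in $(0,\infty)$. Its profit tends to
$$\big(\tfrac12-\eta\big)\big(\tfrac12-\Phi(t-\eta)\big)+\tfrac12\big(\tfrac32-\eta\big).$$
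This expression tends to $\Psi(0)$ as $\eta\downarrow0$, so it exceeds $\Psi(t)$ for small $\eta$. The deviation is therefore profitable for all small $\varepsilon$ in the sequence, a contradiction.

All three cases are impossible, so no NE exists for sufficiently large $\sigma$.

### D.5 Robustness

Fix such a $\sigma$. Suppose that a sequence of markets with NE has parameters converging to (3). By Lemma 1, these equilibria are bounded, so a subsequence converges. Profits are jointly continuous in the margins and parameters, so the limit is an NE of (3). This is impossible. ∎
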